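\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\pl}{\partial}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[A short proof of the restriction theorem]{A short proof of the restriction theorem on asymptotically conic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
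The Stein--Tomas theorem can be read as an $L^p\to L^{p'}$ bound on the spectral measure of the Euclidean Laplacian. Guillarmou, Hassell and Sikora extended this bound to Schr\"odinger operators on asymptotically conic manifolds, using a description of the spectral measure as a Legendre distribution. We give a short proof of their whole theorem, including the endpoint exponent and the low energy limit, in which the kernel of the spectral measure plays no role.

The first part of the paper reduces the theorem to an a priori bound for solutions of the Helmholtz equation, and the second part proves that bound. Near infinity, an incoming or outgoing wave solves a Schr\"odinger-type equation on the cross-section with time variable $1/r$. At the Stein--Tomas exponent, its norm over an entire end is a Strichartz norm over a bounded time interval, so a standard local estimate applies. The uniform $L^2$ bounds that we need are derived from one energy identity.
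\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to give a short proof of the restriction theorem of Guillarmou, Hassell and Sikora \cite{GHS}. Its model is the theorem of Tomas and Stein \cite{To,Stein}, according to which the Fourier transform of a function in $L^p(\RR^n)$ has a square integrable restriction to the unit sphere when
\begin{equation}\label{range}
1\le p\le \frac{2(n+1)}{n+3}.
\end{equation}
This theorem has two reformulations that make sense on manifolds. The first is that the spectral measure $dE_{\sqrt\Delta}(\la)$ maps $L^p$ to $L^{p'}$, where $1/p+1/p'=1$. The second is that a solution of $\Delta u=\la^2u$ belongs to $L^{p'}$ as soon as its $L^2$ norms over large spheres stay bounded. The proof in \cite{GHS} works with the first, and ours with the second.

Let $M$ be a connected compact manifold with boundary, of dimension $n\ge3$, with boundary defining function $x$. A metric $g$ on the interior $M^\circ$ is \emph{asymptotically conic} \cite{Mel} if, in a collar of the boundary,
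\[
g=\frac{dx^2}{x^4}+\frac{h(x)}{x^2}=dr^2+r^2h(1/r),\qquad r=1/x,
\]
where $h(x)$ is a family of metrics on $\pl M$, smooth up to $x=0$. It is \emph{nontrapping} if every geodesic tends to infinity in both directions. We consider $\bH=\Delta_g+V$, with $\Delta_g\ge0$ and $V\in x^3C^\infty(M)$ real. As in \cite{GHS} we assume that $\bH\ge0$ and that zero is neither an eigenvalue nor a resonance; that is, no nonzero solution of $\bH f=0$ tends to zero at infinity. The result to be proved is \cite[Theorem 1.3]{GHS}.

\begin{theo}\label{main}
Let $(M,g)$ and $\bH$ be as above, and let $p$ satisfy \eqref{range}.
\begin{itemize}
\item[(A)] Given $\la_0>0$, we have, uniformly for $0<\la\le\la_0$,
\begin{equation}\label{restr}
\|dE_{\sqrt\bH}(\la)\|_{p\to p'}\le C\la^{n(1/p-1/p')-1}.
\end{equation}
\item[(B)] When $g$ is nontrapping, \eqref{restr} is uniform for $0<\la<\infty$.
\item[(C)] Whether or not $g$ is trapping, there is $\chi\in C_0^\infty(M^\circ)$ with
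\[
\|(1-\chi)dE_{\sqrt\bH}(\la)(1-\chi)\|_{p\to p'}\le C\la^{n(1/p-1/p')-1},\qquad \la>0.
\]
The cutoff cannot be dropped: on a certain manifold that is Euclidean near infinity, $\|dE_{\sqrt{\Delta_g}}(\la_k)\|_{p\to p'}\ge ce^{c\la_k}$ for some $c>0$ and some $\la_k\to\infty$.
\item[(D)] On every complete $n$-manifold with $C^\infty$ bounded geometry, in particular on every asymptotically conic one,
\[
\|\indic_{[\la,\la+1]}(\sqrt{\Delta_g})\|_{p\to p'}\le C\la^{n(1/p-1/p')-1},\qquad\la\ge1.
\]
\end{itemize}
\end{theo}

\begin{remark}
The upper bound in (C) is slightly more general than the one in \cite{GHS}, which requires asymptotically Euclidean ends and $p>1$.
\end{remark}

The main application in \cite{GHS} is to spectral multipliers, by way of \cite[Theorem 1.1]{GHS}. For completeness we prove this as well, by a condensed form of the original argument. By (B), it applies to $\bH$ when $g$ is nontrapping.

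\begin{theo}\label{mult}
Let $X$ be a metric measure space in which balls of radius $\rho$ have measure comparable to $\rho^n$. Let $\bL\ge0$ be self-adjoint on $L^2(X)$, with absolutely continuous spectrum, and let $\cos(t\sqrt\bL)$ propagate supports at speed at most one. Suppose that $dE_{\sqrt\bL}(\la)$ obeys \eqref{restr} for all $\la>0$ and some $p\in[1,2)$. If $s>n(1/p-1/2)$, then
\[
\sup_{\alpha>0}\|F(\alpha\sqrt\bL)\|_{p\to p}\le C\|F\|_{H^s}
\]
for all even $F\in H^s(\RR)$ vanishing outside $[-1,1]$.
\end{theo}

In \cite{GHS}, Theorem~\ref{main} is obtained by complex interpolation from pointwise bounds on microlocalized $\la$-derivatives of the spectral measure; the interpolation step was completed by Chen \cite{Chen}. The pointwise bounds rest on the construction of the spectral measure as a Legendre distribution with conic points, carried out at fixed, high and low energy in \cite{HV}, \cite{HW} and \cite{GHS3} respectively. We know of no earlier proof that avoids these constructions, and recent work on trapping surfaces \cite{Zh} still follows \cite{GHS} near infinity. For the related global Strichartz estimates there are other approaches, based on long-time parametrices \cite{MT,BM}.

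We use no parametrix at infinity. For a solution of $\bH u=\la^2u$ on $M^\circ$, put
\begin{equation}\label{defN}
\cN(u)^2=\liminf_{\rho\to\infty}\int_{r=\rho}\big(|u|^2+\la^{-2}|\pl_ru|^2\big)\,dS.
\end{equation}
In Section~\ref{sec:red}, Green's formula reduces the upper bounds in (A), (B) and (C) to the following statement.

\begin{theo}\label{helm}
Let $p$ satisfy \eqref{range}. All solutions of $\bH u=\la^2u$ on $M^\circ$ satisfy
\begin{equation}\label{apriori}
\|u\|_{L^{p'}(\Omega)}\le C\la^{n(1/p-1/2)-1/2}\,\cN(u),
\end{equation}
with $C$ independent of $u$ and $\la$, in each of the following cases:
\begin{itemize}
\item[(a)] $\Omega=M^\circ$ and $0<\la\le\la_0$;
\item[(b)] $\Omega=M^\circ$, $\la>0$ and $g$ is nontrapping;
\item[(c)] $\Omega$ is the complement of a suitable fixed compact set and $\la>0$.
\end{itemize}
\end{theo}

The essential case is the endpoint
\[
p'=q:=\frac{2(n+1)}{n-1},
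\]
where the power of $\la$ in \eqref{apriori} is $\la^{1/q}$. Sogge's local estimate, rescaled and combined with $L^2$ bounds, gives \eqref{apriori} on each dyadic annulus $r\sim\rho$. The difficulty is that these bounds do not decay with $\rho$ and cannot be added up. We therefore split $u$ into pieces of dyadic angular frequency $L$, and treat each piece in two regions.
\begin{itemize}
\item Where $\la r\le L$, the angular term of the Morawetz estimate makes the contributions of the annuli square summable.
\item Where $\la r\ge L$, we do not decompose in $r$ at all. On an exact cone, a wave $u=r^{-(n-1)/2}e^{\pm i\la r}v$ satisfies
\[
\int|u|^q\,dg=\int|v|^q\,dx\,dh,\qquad \pm2i\la\pl_xv+\Delta_hv\approx0 .
\]
The region is $x\le\la/L$. This is just the time interval on which solutions of frequency $L$ on a compact manifold obey Strichartz estimates without loss \cite{BGT}.
\end{itemize}
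This is made precise in Section~\ref{sec:ext}. The Morawetz estimate holds beyond any sphere on which a certain energy is non-negative (Section~\ref{sec:prelim}). We find such a sphere for small $\la$ in Section~\ref{sec:low}, and for all other $\la$ in Section~\ref{sec:high}. Part (D) and the example in (C) are in Section~\ref{sec:trap}.

\begin{remark}
Besides elliptic regularity, we quote the following standard facts, each stated where it is used: the limiting absorption principle at a fixed energy, with no uniformity in $\la$; the local estimates of Sogge and Strichartz; the functional calculus and Littlewood--Paley inequality on a closed manifold; propagation of smallness for a fixed elliptic equation; and the invariance of semiclassical measures. Only the first involves the behaviour at infinity.
\end{remark}

\begin{remark}
What we believe to be new is the argument of Section~\ref{sec:ext}. Its ingredients have precedents. Local dispersive bounds are summed by means of local energy decay in \cite{ST,MT}, and in \cite{HSTZ} for spectral projections. A space variable serves as time in \cite{KTZ}, angular Littlewood--Paley decompositions appear in \cite{Ster}, and $r\mapsto1/r$ is a relative of the pseudoconformal transformation, used in restriction theory in \cite{Car}. The $L^2$ arguments adapt known methods to homogeneous solutions, for which they are shorter than for the resolvent. The spherical energy goes back to Kato \cite{Kato}, and its use with an exponential weight that becomes constant at large $r$ follows \cite{Bu1,CV}; see also \cite{RT,Dat}. The argument by contradiction in Lemma~\ref{inner} is as in \cite{Bu2}. Section~\ref{sec:trap} follows \cite{GHS} in outline.
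\end{remark}

\part{Two reductions}

\section{Spectral measure bounds imply multiplier bounds}

\begin{proof}[Proof of Theorem~\ref{mult}]
Put $\gamma=n(1/p-1/2)$. Let $G$ be an even Schwartz function with $\supp\hat G\subset[-\rho,\rho]$, so that $G(\alpha\sqrt\bL)$ enlarges supports by at most $\alpha\rho$. Take a maximal $\alpha\rho$-separated set $\{z_i\}$ and a partition of $X$ into sets $X_i\subset B(z_i,\alpha\rho)$. The functions $G(\alpha\sqrt\bL)\indic_{X_i}f$ are supported in the balls $B(z_i,3\alpha\rho)$, which have bounded overlap. H\"older's inequality on these balls, followed by \eqref{restr}, gives
\begin{equation}\label{band}
\|G(\alpha\sqrt\bL)\|_{p\to p}\le C(\alpha\rho)^\gamma\|G(\alpha\sqrt\bL)\|_{p\to2}
\le C\rho^\gamma\Big(\int_0^\infty|G(\la)|^2\la^{2\gamma-1}d\la\Big)^{1/2}.
\end{equation}

This forces $\gamma\ge1/2$. Indeed, let $\mu>0$ be in the spectrum of $\sqrt\bL$, and let $\theta\ge0$ be even and Schwartz, with $\theta(0)=1$ and $\supp\hat\theta\subset[-1,1]$. For $G(\la)=\sum_\pm\theta(\rho(\la\pm\mu))$, duality and interpolation give $1\le\|G(\sqrt\bL)\|_{2\to2}\le C\rho^{\gamma-1/2}$ as $\rho\to\infty$.

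The right side of \eqref{band} is therefore at most $C\rho^\gamma\|\hat G\|_{H^m}$, for an integer $m\ge\gamma$. Write $F=\sum_{l\ge0}F_l$ by applying a smooth even dyadic partition of unity to $\hat F$. The series converges uniformly because $s>1/2$. Since $F$ is supported in $[-1,1]$,
\[
\|\hat F_l\|_{H^m}\le C2^{-ls}\sum_{j\le m}\|\la^jF\|_{H^s}\le C2^{-ls}\|F\|_{H^s}.
\]
Hence $\|F_l(\alpha\sqrt\bL)\|_{p\to p}\le C2^{l(\gamma-s)}\|F\|_{H^s}$, which is summable in $l$.
\end{proof}

\section{Helmholtz estimates imply restriction estimates}\label{sec:red}

We recall the limiting absorption principle (\cite{Mel}; see \cite[Section 1]{RT} for this form, with a proof by integration by parts). The spectrum of $\bH$ in $(0,\infty)$ is absolutely continuous. For $\la>0$ and $f\in C_0^\infty(M^\circ)$, the limits $u_\pm=(\bH-\la^2\mp i0)^{-1}f$ exist in $L^2_{\rm loc}$, and $r^{-1/2}(\pl_r\mp i\la)u_\pm$ is square integrable near infinity. By Stone's formula,
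\[
dE_{\sqrt\bH}(\la)f=\frac{\la}{\pi i}(u_+-u_-).
\]

\begin{lem}\label{flux}
The solution $u=dE_{\sqrt\bH}(\la)f$ of $\bH u=\la^2u$ satisfies $\cN(u)^2\le\frac4\pi\langle u,f\rangle$.
\end{lem}

\begin{proof}
For large $\rho$, Green's formula gives
\[
\Im\int_{r=\rho}\pl_ru_\pm\,\overline{u_\pm}\,dS=\Im\langle u_\pm,f\rangle=\pm\frac{\pi}{2\la}\langle u,f\rangle .
\]
Consequently
\[
\int_{r=\rho}\big(|\pl_ru_\pm|^2+\la^2|u_\pm|^2\big)dS=\pi\langle u,f\rangle+\int_{r=\rho}|(\pl_r\mp i\la)u_\pm|^2dS .
\]
The sum over both signs of the last term is integrable against $d\rho/\rho$, so it tends to zero along some sequence $\rho\to\infty$. The triangle inequality finishes the proof.
\end{proof}

Assume Theorem~\ref{helm}. Let $\psi=1$ in cases (a) and (b). In case (c) let $\psi=1-\chi$, where $\chi\in C_0^\infty(M^\circ;[0,1])$ equals $1$ outside $\Omega$. For $f\in C_0^\infty(M^\circ)$ and $u=dE_{\sqrt\bH}(\la)\psi f$, Lemma~\ref{flux} gives
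\[
\|\psi u\|_{p'}^2\le C\la^{n(1/p-1/p')-1}\langle u,\psi f\rangle\le C\la^{n(1/p-1/p')-1}\|\psi u\|_{p'}\|f\|_p .
\]
The first inequality shows that $\|\psi u\|_{p'}$ is finite. Dividing by it, we obtain (A), (B) and the upper bound in (C).

\part{The Helmholtz equation on asymptotically conic manifolds}

In Sections~\ref{sec:prelim}--\ref{sec:high}, $u$ denotes a solution of $\bH u=\la^2u$ on $M^\circ$. Constants are independent of $u$ and $\la$. We write $\cN=\cN(u)$, which we may assume to be finite.

\section{Geometric and analytic preliminaries}\label{sec:prelim}

\subsection{The equation on the ends}
Fix a smooth function $r\ge1$ on $M^\circ$, equal to $1/x$ near infinity, with $|dr|\le1$. Let $Y=\pl M$. Norms and inner products of functions on $Y$ are those of $L^2(Y,dh(0))$ unless indicated otherwise. A prime stands for $\pl_r$ and a dot for $\pl_x$.

Near infinity $dg=J^2\,dr\,dh(0)$, where $J=r^{(n-1)/2}j(x,y)$, with $j$ smooth and positive and $j(0,y)=1$. Conjugation by $J$ gives
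\[
J\bH J^{-1}=-\pl_r^2+r^{-2}A(x),\qquad A(x)=j\Delta_{h(x)}j^{-1}+r^2(J''/J+V).
\]
So $w=Ju$, regarded as a function of $r$ with values in $C^\infty(Y)$, solves
\begin{equation}\label{ode}
w''+\la^2w-r^{-2}Aw=0 .
\end{equation}
The operators $A(x)$ are elliptic, self-adjoint and smooth up to $x=0$, and $A(0)=\Delta_{h(0)}+(n-1)(n-3)/4$. Hence we can fix $C_0\ge1$ and a large $r_0\ge8C_0$ such that
\begin{equation}\label{form}
\langle(A+\theta x\dot A)f,f\rangle\ge\tfrac12\|\nabla_Yf\|^2-C_0x\|f\|^2,\qquad 0\le x\le1/r_0,\quad 0\le\theta\le2 .
\end{equation}
Since $(n-1)(q-2)/2=2$, we also have, for $r\ge r_0$,
\begin{equation}\label{measure}
|u|^2dg=|w|^2\,dr\,dh(0),\qquad |u|^qdg\asymp|w|^q\,r^{-2}dr\,dh(0).
\end{equation}

\subsection{The spherical energy}
For $r\ge r_0$ and $R\ge r_0$, set
\begin{gather*}
\cK(r)=\|w'\|^2+\la^2\|w\|^2,\qquad \cE(r)=\cK(r)-r^{-2}\langle Aw,w\rangle,\\
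\cM_R^2=\la^{-2}\int_R^\infty\big(Rr^{-2}\cK+r^{-3}\|\nabla_Yw\|^2\big)dr .
\end{gather*}
As $J'/J=O(1/r)$, we have $\liminf_{r\to\infty}\cK=\la^2\cN^2$.

We shall also need the energy with a weight. Let $\varphi(r)$ have a Lipschitz derivative $\kappa=\varphi'\ge0$. Then $v=e^\varphi w$ solves $v''+(\la^2+\kappa^2)v-r^{-2}Av=2\kappa v'+\kappa'v$. Therefore
\[
\cE_\varphi:=\|v'\|^2+(\la^2+\kappa^2)\|v\|^2-r^{-2}\langle Av,v\rangle
\]
satisfies
\begin{equation}\label{identity}
\cE_\varphi'=4\kappa\|v'\|^2+2\kappa'\Re\langle v,v'\rangle+2\kappa\kappa'\|v\|^2+r^{-3}\langle(2A+x\dot A)v,v\rangle .
\end{equation}

\begin{lem}\label{energy}
For almost every $r\ge r_0$,
\begin{equation}\label{virial}
(r\cE_\varphi)'\ge\big(\la^2-2(r\kappa')^2-C_0r^{-3}\big)e^{2\varphi}\|w\|^2 .
\end{equation}
If $R\ge\max(r_0,1/\la)$, we have the Morawetz estimate
\begin{equation}\label{mor}
\cM_R^2+2\la^{-2}\cE(R)\le4\cN^2 .
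\end{equation}
\end{lem}

\begin{proof}
By \eqref{identity},
\begin{multline*}
(r\cE_\varphi)'=\|v'+r\kappa'v\|^2+4r\kappa\|v'\|^2+\big(\la^2+(\kappa+r\kappa')^2-2(r\kappa')^2\big)\|v\|^2\\
+r^{-2}\langle(A+x\dot A)v,v\rangle,
\end{multline*}
and \eqref{virial} follows from \eqref{form}.

Next take $\varphi=0$ and $m=1-R/(2r)$. For $r\ge R$ we have $1/2\le2m-rm'\le2$, so
\begin{align*}
(m\cE)'&=m'\cK+r^{-3}\big\langle\big((2m-rm')A+mx\dot A\big)w,w\big\rangle\\
&\ge\tfrac12Rr^{-2}\cK+\tfrac14r^{-3}\|\nabla_Yw\|^2-2C_0r^{-4}\|w\|^2 .
\end{align*}
Since $\la r\ge1$ and $R\ge8C_0$, we have $2C_0r^{-4}\|w\|^2\le\frac14Rr^{-2}\cK$. Now integrate from $R$ to infinity, noting that $m\cE\le(1+o(1))\cK$ by \eqref{form}.
\end{proof}

\subsection{Local estimates}
If $\rho\le r(z)/2$, then the metric $\rho^{-2}g$ has uniformly bounded geometry on $B(z,\rho)$, and $\rho^2V$ is bounded there. If also $0\le\la\rho\le1$, elliptic regularity gives, for any solution of $\bH u=\la^2u$ on this ball,
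\begin{equation}\label{ell}
|u(z)|+\rho|\nabla u(z)|\le C\rho^{-n/s}\|u\|_{L^s(B(z,\rho))},\qquad s\in\{2,q\}.
\end{equation}
We also use Caccioppoli's inequality: $\|\nabla u\|_{L^2(K)}\le C(1+\la)\|u\|_{L^2(U)}$ for a fixed compact subset $K$ of an open set $U$.

The next two lemmas are standard. The first is the local form of Sogge's spectral cluster estimate \cite{Sog}. It is proved in \cite[Theorem 1]{KTZ} for functions of frequency $O(\la)$, and higher frequencies are covered by ellipticity and Sobolev embedding. See also \cite[Chapter 10]{Zw}.

\begin{lem}\label{sogge}
Let $K$ be a compact subset of a Riemannian $n$-manifold $U$. For $\la\ge1$ and $f\in H^2_{\rm loc}(U)$,
\[
\|f\|_{L^q(K)}\le C\la^{1/q}\big(\|f\|_{L^2(U)}+\la^{-1}\|(\Delta-\la^2)f\|_{L^2(U)}\big).
\]
The constant is uniform over uniformly positive, $C^\infty$-bounded families of metrics.
\end{lem}

Adding a bounded potential to $\Delta$, or replacing the threshold $\la\ge1$ by another positive one, changes only the constant. The second lemma is the semiclassical Strichartz estimate for the pair $(q,q)$, which is admissible in dimension $n-1$.

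\begin{lem}\label{strich}
Let $P(t)$ and $Q(t)$, $0<t\le1$, be bounded families of semiclassical pseudodifferential operators on $Y$, with parameter $0<\hbar\le1$, microsupported in a fixed compact set. Suppose that the principal symbol $a(t,y,\eta)$ of $P(t)$ is real and bounded with all its derivatives, and that $\pl_\eta^2a\ge c>0$ within distance $c$ of the microsupport of $Q(t)$. Then, for either sign,
\[
\|Qv\|_{L^q((0,1)\times Y)}\le C\hbar^{-1/q}\Big(\sup_t\|v(t)\|+\int_0^1\|(\pl_t\mp i\hbar^{-1}P(t))v\|\,dt\Big),
\]
where $C$ depends only on the bounds in the hypotheses.
\end{lem}

For the homogeneous equation, in a chart and for a short time, this is proved by the WKB method and stationary phase in \cite[Section 4]{KTZ} and \cite[Chapter 10]{Zw}; see also \cite{BGT}. The form above follows from Duhamel's formula and a finite partition of unity in $(t,y,\eta)$. Indeed $Q(t)$ is uniformly bounded on $L^q(Y)$, while commutators with the cutoffs and the lower order terms of $P$ add at most $C\sup_t\|v(t)\|$ to the integral.

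\section{Morawetz estimates imply $L^q$ estimates on the ends}\label{sec:ext}

This section contains the main step.

\begin{prop}\label{exterior}
If $R\ge\max(r_0,1/\la)$, then
\[
\|u\|_{L^q(r\ge2R)}\le C\la^{1/q}(\cN+\cM_R),
\]
with $C$ independent of $R$.
\end{prop}

\subsection{Angular frequency decomposition}
Put $r_k=2^kR$ for $k\ge1$; in this section only, $r_k$ with $k=0$ means $R$. Let $\hbar_k=1/(\la r_k)\le1$. Choose a real $\beta_0\in C_0^\infty(-\frac14,\frac14)$ equal to $1$ near $0$, and let $\beta_k(s)=\beta_0(s)-\beta_0(4s)$ for $k\ge1$. The operators
\[
\Pi_k(x)=\beta_k(\hbar_k^2A(x)),\qquad k\ge0,
\]
commute with $A(x)$, and their sum is the identity.

We use two facts about functions of an elliptic operator on a closed manifold; see \cite[Section 2]{BGT} and \cite[Section 4.3]{SogBook}. First, for $\phi$ in a bounded subset of $C_0^\infty(\RR)$, the operators $\phi(\hbar^2A(x))$ form a bounded family of semiclassical pseudodifferential operators. The principal symbol is $\phi(|\eta|^2_{h(x)})$, and the microsupport lies where $|\eta|_{h(x)}^2\in\supp\phi$. Second, we have the Littlewood--Paley inequality
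\begin{equation}\label{LP}
\|f\|_{L^q(Y)}^2\le C\sum_k\|\Pi_k(x)f\|^2_{L^q(Y)} .
\end{equation}
These statements are uniform in $x$ because $A(x)$ is a smooth family on a compact interval. The second is uniform in $\hbar_0\le1$ because the functions $\sum_k\pm\beta_k(\hbar_k^2s)$ are then uniformly bounded symbols of order zero. We also need to differentiate in $x$.

\begin{lem}\label{deriv}
For $\phi\in C_0^\infty(\RR)$, the operator $\pl_x\phi(\hbar^2A)$ is bounded on $L^2(Y)$, uniformly in $x$ and $\hbar\le1$. Moreover,
\begin{equation}\label{square}
\sum_k\big(\|\Pi_kf\|^2+\|\dot\Pi_kf\|^2+\|\ddot\Pi_kf\|^2\big)\le C\|f\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $\Lambda=(1+A)^{1/2}$, $T_\hbar=\hbar\Lambda(1+\hbar^2\Lambda^2)^{-1}$ and $\cR=(\hbar^2A-\zeta)^{-1}$, with $\zeta$ nonreal and bounded. Then
\[
\dot\cR=-\hbar^2\cR\dot A\cR,\qquad \ddot\cR=2\hbar^4\cR\dot A\cR\dot A\cR-\hbar^2\cR\ddot A\cR .
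\]
By \eqref{form}, the operators $\Lambda^{-1}\dot A\Lambda^{-1}$ and $\Lambda^{-1}\ddot A\Lambda^{-1}$ are uniformly bounded. By the spectral theorem, $\|(1+\hbar^2\Lambda^2)\cR\|\le C|\Im\zeta|^{-1}$. Hence
\[
\|\dot\cR f\|+\|\ddot\cR f\|\le C|\Im\zeta|^{-3}\|T_\hbar f\| .
\]
The Helffer--Sj\"ostrand formula writes $\phi(\hbar^2A)$ as the integral of $\cR$ against a compactly supported function that is $O(|\Im\zeta|^3)$. So $\|\pl_x^m\phi(\hbar^2A)f\|\le C\|T_\hbar f\|$ for $m=1,2$. It remains to note that $\|T_\hbar\|\le1$ and $\sum_k(\Pi_k^2+T_{\hbar_k}^2)\le C$, again by the spectral theorem.
\end{proof}

\subsection{Proof of Proposition~\ref{exterior}}
Let $w_k=\Pi_kw$ and $u_k=J^{-1}w_k$. By \eqref{measure}, \eqref{LP} and Minkowski's inequality,
\begin{equation}\label{sum}
\|u\|_{L^q(r\ge2R)}^2\le C\sum_{k\ge2}\|u_k\|^2_{L^q(2R\le r\le r_k)}+C\sum_{k\ge0}\|u_k\|^2_{L^q(r\ge r_k)} .
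\end{equation}
Equation \eqref{ode} gives
\begin{equation}\label{odek}
w_k''+\la^2w_k-r^{-2}Aw_k=F_k:=-2r^{-2}\dot\Pi_kw'+(2r^{-3}\dot\Pi_k+r^{-4}\ddot\Pi_k)w .
\end{equation}
By \eqref{square} and $\la r\ge1$, we have
\[
\sum_k\big(\|w_k'\|^2+\la^2\|w_k\|^2\big)\le C\cK,\qquad \sum_k\|F_k\|^2\le Cr^{-4}\cK .
\]
Therefore, by Fatou's lemma, the numbers
\[
\cN_k^2=\liminf_{r\to\infty}\big(\|w_k\|^2+\la^{-2}\|w_k'\|^2\big)+\la^{-2}\int_R^\infty r^2\|F_k\|^2dr
\]
satisfy
\begin{equation}\label{Nk}
\sum_k\cN_k^2\le C(\cN^2+\cM_R^2).
\end{equation}

\medskip
$\bullet$ \emph{The region $r\le r_k$.} For $\rho\ge2R$, apply Lemma~\ref{sogge} on $\{\rho/2<r<4\rho\}$, with metric $\rho^{-2}g$, potential $\rho^2V$ and frequency $\la\rho$. Since $(n+1)/q=(n-1)/2$, the result is
\[
\|u_k\|^2_{L^q(\rho\le r\le2\rho)}\le C\la^{2/q}\int_{\rho/2}^{4\rho}\big(r^{-1}\|w_k\|^2+\la^{-2}r\|F_k\|^2\big)dr .
\]
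We add these inequalities over $\rho=r_1,\dots,r_{k-1}$. Using $q\ge2$, and $\la r\hbar_k\le2$ for $r\le2r_k$, we get
\[
\|u_k\|^2_{L^q(2R\le r\le r_k)}\le C\la^{2/q}\Big(\la^{-2}\int_R^\infty r^{-3}\hbar_k^{-2}\|w_k\|^2dr+\cN_k^2\Big).
\]
For $k\ge1$ the function $\beta_k$ vanishes near $0$, so
\[
\sum_{k\ge1}\hbar_k^{-2}\|w_k\|^2\le C\langle|A|w,w\rangle\le C\big(\|\nabla_Yw\|^2+\|w\|^2\big).
\]
As $r^{-3}\le\la^2Rr^{-2}$, the first sum in \eqref{sum} is at most $C\la^{2/q}(\cN^2+\cM_R^2)$.

\medskip
$\bullet$ \emph{The region $r\ge r_k$.} In view of \eqref{Nk}, it suffices to prove
\begin{equation}\label{far}
\|u_k\|_{L^q(r\ge r_k)}\le C\la^{1/q}\cN_k .
\end{equation}
Fix $k$, and write $\hbar=\hbar_k$ and $t=r_k/r\in(0,1]$. Choose a real $\sigma\in C_0^\infty(\RR)$ with $|\sigma|\le3/4$ and $\sigma(s)=s$ for $|s|\le1/2$. Put
\[
S=\sigma\big(\hbar^2A(t/r_k)\big),\qquad B=(1-t^2S)^{1/2}.
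\]
The self-adjoint operators $B$ and $B^{-1}$ are uniformly bounded. So is $\pl_t(B^{-1})$, by Lemma~\ref{deriv} and the binomial series. Since $Sw_k=\hbar^2Aw_k$, equation \eqref{odek} reads $w_k''+\la^2B^2w_k=F_k$.

Split $w_k=z_++z_-$ into outgoing and incoming parts,
\[
z_\pm=\tfrac12\big(w_k\mp i\la^{-1}B^{-1}w_k'\big).
\]
Differentiating, we find
\begin{equation}\label{system}
z_\pm'=\pm i\la Bz_\pm\pm G,\qquad G=\frac1{2i\la}\big(B^{-1}F_k+(B^{-1})'w_k'\big).
\end{equation}
The function $D=\|z_+\|+\|z_-\|$ is comparable to $\|w_k\|+\la^{-1}\|w_k'\|$. Because $B$ is self-adjoint,
\[
|D'|\le2\|G\|\le C\la^{-1}\|F_k\|+Cr_kr^{-2}D .
\]
Now $\int_{r_k}^\infty r_kr^{-2}dr=1$, and $\la^{-1}\int_{r_k}^\infty\|F_k\|\,dr\le\cN_k$ by Cauchy--Schwarz. Gronwall's inequality, applied inwards from infinity, yields
\begin{equation}\label{gron}
\sup_{r\ge r_k}D+\int_{r_k}^\infty\|G\|\,dr\le C\cN_k .
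\end{equation}

Finally let $v_\pm=e^{\mp i\la r}z_\pm$, and use $t$ as the variable. Since $\la\,dr/dt=-1/(\hbar t^2)$, equation \eqref{system} becomes
\begin{equation}\label{schr}
(\pl_t\mp i\hbar^{-1}P)v_\pm=\pm e^{\mp i\la r}G\,\frac{dr}{dt},\qquad P=\frac{1-B}{t^2}=S(1+B)^{-1}.
\end{equation}
The second expression for $P$ is regular at $t=0$. It shows that $P=\phi_t(\hbar^2A)$, where $\phi_t=\sigma/(1+\sqrt{1-t^2\sigma})\in C_0^\infty(\RR)$ is smooth in $t\in[0,1]$. In fibre coordinates that are orthonormal for $h(t/r_k)$, the principal symbol of $P$ on $\{|\eta|^2\le1/2\}$ and its Hessian are
\[
a=\frac{1-\sqrt{1-t^2|\eta|^2}}{t^2},\qquad
\pl_\eta^2a=\frac{\mathrm{Id}}{(1-t^2|\eta|^2)^{1/2}}+\frac{t^2\,\eta\otimes\eta}{(1-t^2|\eta|^2)^{3/2}}\ge\mathrm{Id}.
\]
Let $Q=\tilde\beta(\hbar^2A)$, where $\tilde\beta\in C_0^\infty(-\frac13,\frac13)$ equals $1$ on $[-\frac14,\frac14]$. Then $P$ and $Q$ satisfy the hypotheses of Lemma~\ref{strich}, uniformly in $k$, $R$ and $\la$. Moreover $w_k=Qw_k=\sum_\pm e^{\pm i\la r}Qv_\pm$ and $r^{-2}|dr|=r_k^{-1}|dt|$. So \eqref{measure}, \eqref{gron} and \eqref{schr} give
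\[
\|u_k\|_{L^q(r\ge r_k)}\le Cr_k^{-1/q}\sum_\pm\|Qv_\pm\|_{L^q((0,1)\times Y)}\le C(r_k\hbar)^{-1/q}\cN_k .
\]
Since $r_k\hbar=1/\la$, this is \eqref{far}. \qed

\medskip
Combining Proposition~\ref{exterior} with \eqref{mor} and the definition of $\cM_R$, we reach the following conclusion. \emph{If \eqref{mor} applies at $R$ and $\cE(R)\ge0$, then}
\begin{equation}\label{outside}
\|u\|_{L^q(r\ge2R)}\le C\la^{1/q}\cN,\qquad \|u\|_{L^2(R\le r\le4R)}\le CR^{1/2}\cN .
\end{equation}
It remains to find such an $R$, and to estimate $u$ on $\{r\le2R\}$.

\section{Low energy estimates}\label{sec:low}

In this section $\la$ is small and $R=1/\la$.

\subsection{A maximum principle}
The assumptions on the bottom of the spectrum enter only in the next lemma, through the classical device of a positive supersolution.

\begin{lem}\label{max}
There is $c\in(0,1/4]$ such that $\sup_{r\le cR}|u|\le C\sup_{r=cR}|u|$ for all small $\la$.
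\end{lem}

\begin{proof}
Let $\dot H^1$ be the completion of $C_0^\infty(M^\circ;\RR)$ in the norm $\|\nabla f\|_2$. Since $n\ge3$, we have $\|f/r\|_2\le C\|\nabla f\|_2$, by Hardy's inequality along the rays and Poincar\'e's inequality on the compact remainder. So \eqref{ell} shows that an element of $\dot H^1$ solving $\bH f=0$ near infinity is $O(r^{1-n/2})$. By our assumptions, the quadratic form of $\bH$ on $\dot H^1$ is therefore non-negative and has no null vectors. It is a compact perturbation of $\|\nabla f\|_2^2$, because $r^2V\to0$, and hence it is coercive.

We have $\bH(1+r^{-1/2})=\frac{2n-5}4r^{-5/2}+O(r^{-3})$, which is positive near infinity. Choose $0\le f\in C_0^\infty(M^\circ)$ with $\bH(1+r^{-1/2})+f>0$ everywhere, and solve $\bH\psi=f$ in $\dot H^1$. Then $\psi$ is smooth and bounded. Testing the equation against $\min(\psi,0)$ and using coercivity shows that $\psi\ge0$. Thus $\Phi=1+r^{-1/2}+\psi$ satisfies $\bH\Phi>0$ and $1\le\Phi\le C_1$ for some $C_1$.

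For $\Psi=\Phi-C_1\la^2r^2$ we get
\[
(\bH-\la^2)\Psi\ge\bH\Phi-C_1\la^2\big(1+\bH(r^2)\big).
\]
As $\bH(r^2)=-2n+O(1/r)$, the right side is positive outside a fixed compact set, and hence everywhere if $\la$ is small. Also $1/2\le\Psi\le C_1$ on $\{r\le cR\}$ for small $c$.

We may assume $u$ real. Suppose that $\pm u/\Psi$ attains a positive maximum $m$ over $\{r\le cR\}$ at an interior point. Then $m\Psi\mp u$ has a zero minimum there, so $(\bH-\la^2)(m\Psi\mp u)\le0$ at that point. This contradicts $(\bH-\la^2)\Psi>0$. So $|u|/\Psi$ attains its maximum on $\{r=cR\}$.
\end{proof}

Applying \eqref{ell} with $\rho=cR/2$ at the points where $r\ge cR$, we deduce that
\begin{equation}\label{sup}
\sup_{r\le T}|u|\le CR^{-n/s}\|u\|_{L^s(r\le2T)},\qquad R/2\le T\le\infty,\quad s\in\{2,q\}.
\end{equation}

\subsection{Proof of Theorem~\ref{helm} for small $\la$}
Let $I=\|u\|^2_{L^2(r\le R)}$. By \eqref{sup}, $|u|^2\le CR^{-n}I$ on $\{r\le R/2\}$. Together with \eqref{ell} and $n\ge3$, this gives
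\[
|\cE(r_0)|+\int_{r\le R}r^{-3}|u|^2dg\le CR^{-3}(\log R)\,I ,
\]
where on $\{R/2\le r\le R\}$ we simply used $r^{-3}\le8R^{-3}$. Integrating \eqref{virial} with $\varphi=0$, we obtain
\[
R\,\cE(R)\ge r_0\cE(r_0)+\int_{r_0\le r\le R}(R^{-2}-C_0r^{-3})|u|^2dg\ge\big(R^{-2}-CR^{-3}\log R\big)I .
\]
Fix $\la_1\le1/r_0$ so small that, for $\la\le\la_1$, all of the above holds and the right side is at least $\frac12R^{-2}I$.

For such $\la$ we have $\cE(R)\ge0$, so \eqref{outside} holds. Moreover $I\le2R^3\cE(R)\le4R\,\cN^2$ by \eqref{mor}. Thus $\|u\|_{L^2(r\le4R)}\le CR^{1/2}\cN$, and \eqref{sup} gives
\[
\|u\|_{L^q(r\le2R)}\le CR^{n/q-n/2+1/2}\cN=C\la^{1/q}\cN .
\]
Hence $\|u\|_q\le C\la^{1/q}\cN$. By \eqref{sup} again, $\|u\|_\infty\le C\la^{n/q}\|u\|_q\le C\la^{(n-1)/2}\cN$. These are the two extreme cases of \eqref{apriori} with $\Omega=M^\circ$, and H\"older's inequality gives the others. \qed

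\section{Intermediate and high energy estimates}\label{sec:high}

In this section $\la\ge\la_1$, and $R$ will not depend on $\la$.

\subsection{Control of the interior by an annulus}

\begin{lem}\label{inner}
For each $\rho\ge r_0$ there is $C$ such that
\[
\|u\|_{L^2(r\le\rho)}\le e^{C\la}\|u\|_{L^2(\rho\le r\le2\rho)} .
\]
If $g$ is nontrapping, $e^{C\la}$ can be replaced by $C$.
\end{lem}

\begin{proof}
Call the two norms $a$ and $b$. We use propagation of smallness, which follows from the three-ball inequality along chains of balls \cite{ARRV}. It states that solutions of a fixed second order elliptic equation with smooth real coefficients on a connected open set $\mathcal O$ satisfy
\[
\|U\|_{L^2(K)}\le C\|U\|_{L^2(\omega)}^\theta\|U\|_{L^2(\mathcal O)}^{1-\theta}
\]
for some $\theta\in(0,1)$, if $K\subset\mathcal O$ is compact and $\omega\subset\mathcal O$ is open and nonempty. We remove $\la$ from the equation in the usual way, by adding a variable: $U=e^{\la\tau}u$ solves $(-\pl_\tau^2+\bH)U=0$ on $\mathcal O=(-2,2)\times\{r<2\rho\}$. With $K=[0,1]\times\{r\le\rho\}$ and $\omega=\mathcal O\cap\{r>\rho\}$, we get $a\le Ce^{2\la}b^\theta(a+b)^{1-\theta}$. This implies the first claim.

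If the second claim fails, there are solutions $u_j$ with $a=1$ and $b\to0$. By the first claim, their frequencies $\mu_j$ tend to infinity. Let $\chi\in C_0^\infty(\{r<2\rho\})$ equal $1$ near $\{r\le\rho\}$. Then $\|\chi u_j\|_2\to1$, and Caccioppoli's inequality gives $\|(\Delta_g-\mu_j^2)\chi u_j\|_2=o(\mu_j)$. A subsequence of such a sequence has a semiclassical measure, which is a probability measure on the unit cosphere bundle over $\supp\chi$ and is invariant under the geodesic flow \cite[Chapter 5]{Zw}. Any point of its support lies on a trapped geodesic.
\end{proof}

\subsection{Positivity of the energy}
The next lemma holds whether or not $g$ is trapping.

\begin{lem}\label{positive}
There is $R\ge1/\la_1$ such that $\cE(R)\ge0$ for all $\la\ge\la_1$ and all $u$.
\end{lem}

\begin{proof}
Let $\rho=1/\la_1$. For a constant $\Gamma\ge1$ to be chosen, put $R=e^{2\Gamma}\rho\ge6\rho$, and define $\varphi$ on $[\rho,R]$ by
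\[
\varphi'=\kappa=\tfrac12\la\log(R/r),\qquad \varphi(2\rho)=0 .
\]
Then $\kappa(R)=0$, $r\kappa'=-\la/2$ and $\varphi(3\rho)\ge(\Gamma-1)\la$. Also $C_0r^{-3}\le\la^2/8$ for $r\ge\rho$. So \eqref{virial} gives $(r\cE_\varphi)'\ge\frac14\la^2e^{2\varphi}\|w\|^2$ on $[\rho,R]$. For every $s\in[\rho,2\rho]$, it follows that
\[
Re^{2\varphi(R)}\cE(R)\ge s\,\cE_\varphi(s)+\tfrac14\la^2e^{2(\Gamma-1)\la}\|u\|^2_{L^2(3\rho\le r\le6\rho)} .
\]
Since $\varphi(s)\le0$, we have $s\,\cE_\varphi(s)\ge-C\|w(s)\|^2_{H^1(Y)}$. By Caccioppoli's inequality and Lemma~\ref{inner}, the average of this over $s\in[\rho,2\rho]$ is at least
\[
-C\la^2\|u\|^2_{L^2(r\le3\rho)}\ge-C\la^2e^{C\la}\|u\|^2_{L^2(3\rho\le r\le6\rho)},
\]
with $C$ independent of $\Gamma$. As $\la\ge\la_1$, one sufficiently large $\Gamma$ gives $\cE(R)\ge0$ for all $\la$.
\end{proof}

\subsection{Proof of Theorem~\ref{helm} for $\la\ge\la_1$}
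Fix $R$ as in Lemma~\ref{positive}. Then $R\ge\max(r_0,1/\la)$, and \eqref{outside} holds. In cases (a) and (b), Lemma~\ref{inner} with $\rho=R$ gives $\|u\|_{L^2(r\le4R)}\le C\cN$. Lemma~\ref{sogge} then gives $\|u\|_{L^q(r\le2R)}\le C\la^{1/q}\cN$. So the $L^q$ norm of $u$ is at most $C\la^{1/q}\cN$, over $M^\circ$ in cases (a) and (b), and over $\{r\ge2R\}$ in general.

By \eqref{ell} with $\rho=\la_1/(2\la)$, we have $|u(z)|\le C\la^{n/q}\|u\|_{L^q(B(z,1/2))}$. This proves \eqref{apriori} for $p'=\infty$ as well, with $\Omega=\{r>3R\}$ in case (c). H\"older's inequality gives the remaining exponents. \qed

\medskip
By Section~\ref{sec:red}, parts (A) and (B) of Theorem~\ref{main} and the upper bound in (C) are now proved.

\section{Results in the presence of trapping}\label{sec:trap}

\subsection{Proof of Theorem~\ref{main}, part (D)}
Let $f$ be in the range of $\indic_{[\la,\la+1]}(\sqrt{\Delta_g})$, so that $\|(\Delta_g-\la^2)f\|_2\le3\la\|f\|_2$. Cover the manifold by balls of a small fixed radius whose doubles have bounded overlap. Lemma~\ref{sogge} applies uniformly to these balls. Adding the squares of the resulting inequalities gives $\|f\|_q\le C\la^{1/q}\|f\|_2$.

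The same estimate applies to $\Delta_g^jf$, which has the same spectral support. Elliptic regularity on balls of radius comparable to $1/\la$ then gives
\[
\|f\|_\infty\le C\la^{n/q}\sum_{j=0}^n\la^{-2j}\|\Delta_g^jf\|_q\le C\la^{(n-1)/2}\|f\|_2 .
\]
By H\"older's inequality, the projection maps $L^2$ to $L^{p'}$ with norm $O(\la^{n(1/p-1/2)-1/2})$. Composing it with its adjoint proves (D). \qed

\subsection{The example in part (C)}
We use the example of \cite[Section 8]{GHS}. On the unit sphere $S^n\subset\RR^{n+1}$ let $\zeta=\xi_1+i\xi_2$. Form a connected sum of $S^n$ with flat $\RR^n$ that leaves the set $\{|\zeta|>1/4\}$ unchanged. Let $\chi$ be a smooth cutoff supported in this set and equal to $1$ where $|\zeta|\ge1/2$.

The spherical harmonic $\zeta^k$ has eigenvalue $\mu_k^2=k(k+n-1)$. We have $\|\chi\zeta^k\|_2\ge c(3/4)^k$ and $\|[\Delta_g,\chi]\zeta^k\|_2\le Ck2^{-k}$. So $f_k=\chi\zeta^k/\|\chi\zeta^k\|_2$ satisfies
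\[
\|(\Delta_g-\mu_k^2)f_k\|_2\le\delta_k:=Ck(2/3)^k .
\]
By Chebyshev's inequality, the probability measure $\langle dE_{\sqrt{\Delta_g}}(\la)f_k,f_k\rangle\,d\la$ gives mass at least $3/4$ to the interval $|\la-\mu_k|\le2\delta_k$. Its density is therefore at least $1/(8\delta_k)$ at some point $\la_k$ of this interval. The $f_k$ are supported in a fixed compact set, so they are bounded in $L^p$. Hence $\|dE_{\sqrt{\Delta_g}}(\la_k)\|_{p\to p'}\ge c/\delta_k$. Since $\la_k/k\to1$, this completes the proof of Theorem~\ref{main}. \qed

\section{Conclusion}

The proof above bypasses the pointwise bounds on the microlocalized spectral measure in \cite{GHS}, and it does not recover them. Those bounds carry more information than the restriction estimate. On the other hand, conjugate points, which are the reason for the microlocalization in \cite{GHS}, need no attention here, because dispersion is used only on short time intervals.

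We end with two questions.
\begin{itemize}
\item Smoothness of $h(x)$ at $x=0$ was used for the decay of $F_k$ in \eqref{odek} and for the regularity in $t$ of the operator $P$ in \eqref{schr}. Can the argument be adapted to long-range metrics?
\item Can the same decomposition, applied to the inhomogeneous equation, give a short proof of the uniform Sobolev inequality of \cite{GH}?
\end{itemize}

\end{document}
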